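\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rfin}{r_{\mathrm{fin}}}
\newcommand{\rtor}{r_{\mathrm{tor}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
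\newcommand{\puis}{\{\!\{\varepsilon\}\!\}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title[Finite groups that do not come from tori]{Finite groups of birational automorphisms that do not come from tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an absolute constant $c$ and every positive integer $r$, we construct a unirational complex variety of dimension $r+c$ whose group of birational automorphisms contains $(\Q/\Z)^r$, but contains no algebraic torus of dimension~$c$. Thus unbounded finite groups acting birationally on a fixed rationally connected variety need not come from tori, even when their rank is close to the dimension. The main ingredient is a family of quadric bundles whose stable birational type depends only on the integral closure of the ring generated by the parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

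Suppose that the base field has characteristic zero and contains all roots of~$1$. If a variety $X$ is birational to $\PP^r\times Y$, then its group of birational automorphisms $\Bir(X)$ contains a split torus of dimension $r$, and with it all the groups $(\Z/m\Z)^r$. One would like to know whether, for rationally connected varieties, such product decompositions are the only reason for having arbitrarily large finite subgroups. This is the case for conics by~\cite{BZ}. For surfaces it was proved by C.\,Shramov and V.\,Vologodsky, after the case of a surface with a rational point had been treated in~\cite{PS}.

\begin{theorem}[{\cite[Theorem~1.3]{SV}}]\label{theorem:SV}
Let $X$ be a geometrically rational surface over a field of characteristic zero containing all roots of~$1$. The orders of finite subgroups of $\Bir(X)$ are unbounded exactly when $X$ is birational to the product of $\PP^1$ and a conic.
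\end{theorem}

To discuss higher dimensions, attach two numbers to a rationally connected variety~$X$. Let $\rfin(X)$ be the largest $r$ such that $\Bir(X)$ contains $(\Z/m\Z)^r$ for arbitrarily large~$m$. Let $\rtor(X)$ be the largest $r$ such that $X$ is birational to $\PP^r\times Y$ for some~$Y$. By the results of Rosenlicht~\cite{Rosenlicht}, this is also the largest dimension of a split algebraic torus in $\Bir(X)$. One has
$$
\rtor(X)\le\rfin(X)\le\dim X;
$$
see \cite[\S3.3]{Golota} for the second inequality. Theorem~\ref{theorem:SV} says that for surfaces the two ranks vanish simultaneously. In arbitrary dimension, J.\,Xu handled groups of the largest possible rank.

\begin{theorem}[{\cite[Theorem~1.3]{Xu}}]\label{theorem:Xu}
Let $X$ be a rationally connected complex variety of dimension $n$. If $\Bir(X)$ contains $(\Z/p\Z)^n$ for a prime $p$ that is large enough with respect to~$n$, then $X$ is rational.
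\end{theorem}

These results point to the equality $\rfin(X)=\rtor(X)$. Xu asks whether large elementary abelian groups always come from continuous ones, and names a decomposition $\PP^r\times Y$ as the expected outcome in the rationally connected case, see~\cite[\S1]{Xu}. A.\,Golota~\cite[\S1]{Golota} formulates a similar expectation, at least for ranks close to the maximal one. Analogous statements are known for biholomorphic automorphisms of compact K\"ahler manifolds~\cite{Mundet} and for birational automorphisms of non-uniruled varieties~\cite{Xu,Golota}.

Our main result shows that this equality is false, and that the two ranks can be almost as far apart as the dimension allows.

\begin{theorem}\label{theorem:main}
There is a constant $c$ such that for every positive integer $r$ one can find a smooth projective unirational complex variety $X$ of dimension $r+c$ with the following two properties.
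\begin{itemize}
\item[(i)] The group $\Bir(X)$ contains a subgroup isomorphic to $(\Q/\Z)^r$. In particular, it contains $(\Z/m\Z)^r$ for every positive integer~$m$.
\item[(ii)] The variety $X$ is not stably birational to any variety of dimension at most~$r$. In particular, it is not birational to a product $\PP^c\times Y$, and $\Bir(X)$ contains no algebraic torus of dimension~$c$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:ranks}
In every dimension $n>c$ there is a rationally connected complex variety $X$ with $\rfin(X)\ge n-c$ and $\rtor(X)<c$. Hence $\rfin(X)$ is not bounded by any function of $\rtor(X)$.
\end{corollary}

Two weaker phenomena were known before. A given finite group can act on a rationally connected variety with no birational torus action. For instance, there are birationally rigid threefolds $X_m$ with an action of $\Z/m\Z$, see~\cite{Moraga}; here the variety depends on~$m$. Also, $\Bir(\PP^2)$ has subgroups isomorphic to $\Q/\Z$ that lie in no torus, see~\cite{Wright} and~\cite[\S1]{Golota}; here tori of the expected dimension do exist. We know of no earlier example with $\rfin(X)\neq\rtor(X)$.

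We stress that our varieties are ruled. So Theorem~\ref{theorem:main} does not decide whether $\rfin(X)>0$ implies $\rtor(X)>0$, which is the weakest form of the expectation above (cf.~\cite[Question~4.8]{PS} and~\cite[Question~1.2]{Xu}). We make no attempt to estimate~$c$.

The proof rests on a statement about quadric bundles that may be of independent interest. Let $\varphi$ be a Pfister form of dimension $d\ge 4$ over a field $\LL$ of characteristic zero that contains all roots of~$1$. For $t\in\LL^*$ with $t^4\neq1$, let $Q_t\subset\A^1\times\A^d$ be the $d$-dimensional variety given by the equation
$$
\varphi(w)=g_t(x),\qquad\text{where}\quad g_t(x)=(x^2-t^2)(x^2-t^{-2}).
$$
This is a higher-dimensional analog of a Ch\^atelet surface. Fix an element $a\in\LL$ that is not a square. For $\sigma\in\LL$ put
$$
t(\sigma)=\frac{a^3}{(1-a\sigma^2)^2},\qquad F(\sigma)=Q_{t(\sigma)}.
$$
This makes sense because $t(\sigma)$ is not a square, and hence not a root of~$1$. Finally, we pack several elements of $\LL$ into one by the rule
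\begin{equation}\label{eq:bracket}
[y]=y,\qquad [y_1,y_2,\ldots,y_l]=[y_2,\ldots,y_l]^2-ay_1^2.
\end{equation}

\begin{theorem}\label{theorem:key}
Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $a$ be a variable. There exist a finitely generated extension $\KK$ of $\Bbbk(a)$ and an anisotropic Pfister form $\varphi$ over $\KK$ of some dimension $d\ge4$, such that the function field $\KK(\varphi)$ of the quadric $\varphi=0$ is purely transcendental over~$\Bbbk$, and such that every field $\LL\supset\KK$ over which $\varphi$ stays anisotropic has the following properties.
\begin{itemize}
\item[(i)] The element $a$ is not a square in $\LL$.
\item[(ii)] Suppose that two subrings $\Z[y_1,\ldots,y_l]$ and $\Z[y'_1,\ldots,y'_{l'}]$ of $\LL$ have the same integral closure in~$\LL$. Then the varieties
$$
F([y_1,\ldots,y_l])\times\PP^{4d-2}\quad\text{and}\quad F([y'_1,\ldots,y'_{l'}])\times\PP^{4d-2}
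$$
are birational over $\LL$.
\end{itemize}
\end{theorem}

For example, $F(u)\times\PP^{4d-2}$ is birational to $F(u^m)\times\PP^{4d-2}$ over $\KK(u)$ for all $m\ge 1$, and the second family has the obvious symmetries $u\mapsto\zeta u$ with $\zeta^m=1$. This is where our finite groups come from. It is essential that $d$ depends neither on $m$ nor on the number of the elements~$y_i$.

\smallskip
The paper is organized in the following way. In~\S\ref{section:Pfister} we show how to find an anisotropic Pfister form that splits at all points of a given scheme, provided that the scheme passes a test in terms of valuations. In~\S\ref{section:bundles} we use a rational function of degree $3$ to produce stable birational equivalences between the varieties $Q_t$ for different~$t$. In~\S\ref{section:closures} we prove Theorem~\ref{theorem:key}. A single Pfister form takes care of finitely many universal equivalences, and we show that eight of them imply all the others. In~\S\ref{section:unramified} we define the varieties of Theorem~\ref{theorem:main} and exhibit a large anisotropic unramified quadratic form on each of them. In~\S\ref{section:proof} we put these results together.

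\smallskip
From now on $\Bbbk$ is an algebraically closed field of characteristic zero, all fields are extensions of~$\Bbbk$, and $\KK_0=\Bbbk(a)$. In particular, every root of $1$ is a square. Valuations are written additively and may have arbitrary rank, unless they are called discrete.

\section{Pfister forms}\label{section:Pfister}

The goal of this section is Proposition~\ref{proposition:Pfister}, which will supply the field $\KK$ and the form~$\varphi$.

We write $\pf{b_1,\ldots,b_n}$ for the Pfister form $\langle1,-b_1\rangle\otimes\ldots\otimes\langle1,-b_n\rangle$. For a quadratic form $q$ over $\LL$, we denote by $D_\LL(q)$ the set of its non-zero values, and by $\LL(q)$ the function field of the projective quadric $q=0$. The following classical facts can be found in \cite[Chapters~VI, VII, IX, X]{Lam}.

\begin{theorem}\label{theorem:forms}
Let $q$ be an anisotropic form and $\varphi$ a Pfister form over a field~$\LL$.
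\begin{itemize}
\item[(i)] The forms $q$ and $q\otimes\pf{y}$ are anisotropic over $\LL((y))$, and thus over $\LL(y)$.
\item[(ii)] The form $\varphi$ is either anisotropic or hyperbolic. The set $D_\LL(\varphi)$ is a group, and $\lambda\varphi\cong\varphi$ for all $\lambda\in D_\LL(\varphi)$. The form $\varphi\otimes\pf{f}$ depends only on the class of $f$ in $\LL^*/D_\LL(\varphi)$, and it is isotropic if and only if this class is trivial.
\item[(iii)] If $q$ is isotropic over $\LL(\sqrt{\delta})$, then $q$ has a subform $\lambda\langle1,-\delta\rangle$ with $\lambda\in\LL^*$.
\item[(iv)] Suppose that $\varphi$ is anisotropic, that $\dim q\ge3$, and that $q$ and $\varphi$ have a common non-zero value. If $\varphi$ is isotropic over $\LL(q)$, then $q$ is a subform of~$\varphi$.
\end{itemize}
\end{theorem}

The next two lemmas are not new. The first is due to Colliot-Th\'el\`ene and Levine, and the second to Hoffmann (see also~\cite{HI}). The idea of combining them is due to Vishik~\cite[\S3]{Vishik}. We include short proofs of the versions that we need.

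\begin{lemma}[{cf.~\cite{CTL}}]\label{lemma:CTL}
Let $Z$ be a non-empty projective scheme over a field $\EE$ with no closed points of odd degree. Then there is an anisotropic quadratic form $q$ over a field of rational functions $\EE'=\EE(y_1,\ldots,y_s)$ that is isotropic over every field $\LL\supset\EE'$ with $Z(\LL)\neq\varnothing$.
\end{lemma}

\begin{proof}
Embed $Z$ into some $\PP^e$ so that, as a set, it is the zero locus of quadratic forms $q_0,\ldots,q_s$ with $s\ge1$. Put $q=q_0+y_1q_1+\ldots+y_sq_s$. We only have to check that $q$ is anisotropic.

Let $\mathcal{Q}\subset\PP^s\times\PP^e$ be the divisor $\sum y_iq_i=0$. Its class is $h+2H$, where $h$ and $H$ are the hyperplane classes of the two factors. Over $\PP^e\setminus Z$ it is a projective bundle. Hence the Chow group of $s$-dimensional cycles on $\mathcal{Q}$ is generated by cycles supported on $\PP^s\times Z$ and by the classes $h^iH^j\cap[\mathcal{Q}]$ with $i+j=e-1$. The degree of $h^s$ on a cycle of the first kind is even by the assumption on~$Z$. On a class of the second kind it equals $h^{s+i}H^j(h+2H)$, which is $0$ or~$2$. A non-trivial zero of $q$ would give a rational section of $\mathcal{Q}\to\PP^s$, and the degree of $h^s$ on its closure would be~$1$.
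\end{proof}

\begin{lemma}[{cf.~\cite{Hoffmann}}]\label{lemma:Hoffmann}
Let $q$ be an anisotropic form over a field $\EE$. Then there exist a finitely generated extension $\KK\supset\EE$ and an anisotropic Pfister form $\varphi$ over $\KK$ of dimension at least~$4$, such that $q_\KK$ is a subform of $\varphi$ and $\KK(\varphi)$ is purely transcendental over~$\EE$.
\end{lemma}

\begin{proof}
Write $q=\langle\alpha_1,\ldots,\alpha_l\rangle$ and choose $n\ge2$ with $l\le2^{n-1}$. Let $\varphi=\pf{b_1,\ldots,b_n}$, where the $b_i$ are variables. We construct finitely generated extensions $\EE_0\subset\ldots\subset\EE_l$ of $\EE$ such that over $\EE_i$ the form $\varphi$ is anisotropic and contains $\langle\alpha_1,\ldots,\alpha_i\rangle$, and $\EE_i(\varphi)$ is purely transcendental over~$\EE$. Then we take $\KK=\EE_l$. The field $\EE_0=\EE(b_1,\ldots,b_n)$ has these properties, since the equation $\varphi=0$ is linear in~$b_n$.

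Suppose that $\EE_{i-1}$ is constructed. It lies in a purely transcendental extension of~$\EE$, so $q$ is anisotropic over it. Write
$$
\varphi\cong\langle\alpha_1,\ldots,\alpha_{i-1}\rangle\perp\rho,\qquad \eta=\rho\perp\langle-\alpha_i\rangle.
$$
If $\eta$ is isotropic, then $\rho$ represents $\alpha_i$, and we put $\EE_i=\EE_{i-1}$. Otherwise put $\EE_i=\EE_{i-1}(\eta)$. Since $\dim\rho>2^{n-1}$, the form $\rho$ is isotropic over $\EE_{i-1}(\varphi)$, where $\varphi$ is hyperbolic. Therefore $\EE_i(\varphi)$ is purely transcendental over $\EE_{i-1}(\varphi)$.

If $\varphi$ were isotropic over $\EE_i$, then $\eta$ would be a subform of $\varphi$ over $\EE_{i-1}$ by Theorem~\ref{theorem:forms}(iv). By Witt cancellation $\langle\alpha_1,\ldots,\alpha_{i-1}\rangle$ would represent $-\alpha_i$, contrary to the anisotropy of~$q$. So $\varphi$ is anisotropic over $\EE_i$. As $\eta$ is isotropic over this field, $\rho$ represents $\alpha_i$ there.
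\end{proof}

\begin{definition}
A valuation $v$ of a field $\LL\supset\KK_0$ is \emph{admissible} if it is trivial on~$\Bbbk$, one has $v(a)>0$, and $v(a)$ is not divisible by $2$ in the value group $v(\LL^*)$.
\end{definition}

\begin{proposition}\label{proposition:Pfister}
Let $Z$ be a non-empty scheme of finite type over $\KK_0$. Suppose that $Z(\LL)=\varnothing$ for every field $\LL\supset\KK_0$ that has an admissible valuation. Then there exist a finitely generated extension $\KK\supset\KK_0$ and an anisotropic Pfister form $\varphi$ over $\KK$ of dimension at least~$4$, such that $\KK(\varphi)$ is purely transcendental over~$\Bbbk$, and $\varphi$ is isotropic over every field $\LL\supset\KK$ with $Z(\LL)\neq\varnothing$.
\end{proposition}

\begin{proof}
Split $Z$ into finitely many smooth integral locally closed subschemes $Z_j$, each of them affine, and let $\bar Z_j$ be a smooth projective compactification of~$Z_j$. By Lemmas~\ref{lemma:CTL} and~\ref{lemma:Hoffmann}, applied to the disjoint union of the $\bar Z_j$, it is enough to show that no $\bar Z_j$ has a closed point of odd degree.

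Suppose that $P\in\bar Z_j$ is such a point, with residue field $\KK_1$. Since $[\KK_1:\KK_0]$ is odd, the $a$-adic valuation of $\KK_0$ has an extension $v_1$ to $\KK_1$ with odd ramification index. Thus $v_1$ is admissible. A regular system of parameters at $P$ defines a valuation of $\KK_0(Z_j)$ that is trivial on $\KK_0$ and has residue field~$\KK_1$. Let $v$ be its composition with $v_1$. The value group of $v$ contains that of $v_1$ with a torsion free quotient, so $v$ is admissible as well. But $Z$ has a point over $\KK_0(Z_j)$, which is a contradiction.
\end{proof}

\section{Quadric bundles}\label{section:bundles}

In this section we compare the varieties $Q_t$ for different values of~$t$. We fix an anisotropic Pfister form $\varphi$ of dimension $d\ge4$ over a field $\LL$, and put $N=4d-2$.

The following lemma is modeled on the use of universal torsors over Ch\^atelet surfaces in~\cite{BCSS} and~\cite{CSS}.

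\begin{lemma}\label{lemma:double-fibration}
Let $e_1,\ldots,e_4,e'_1,\ldots,e'_4$ be elements of $\LL$. Suppose that there are $f,f'\in\LL(x)$ and $h,h'\in\LL(x)^*$ such that
$$
h\cdot\frac{f-e'_i}{x-e_i}\in D_{\LL(x)}(\varphi),\qquad
h'\cdot\frac{f'-e_i}{x-e'_i}\in D_{\LL(x)}(\varphi)
$$
for $i=1,\ldots,4$. Let $Q$ and $Q'$ be given by the equations $\varphi(w)=\prod(x-e_i)$ and $\varphi(w)=\prod(x-e'_i)$, respectively. Then $Q\times\PP^N$ and $Q'\times\PP^N$ are birational over~$\LL$.
\end{lemma}

\begin{proof}
Let $x$, $x'$, $\lambda$ be variables. Let $\MM$ be the function field of the product of the four affine quadrics over $\LL(x,x',\lambda)$ given by
\begin{equation}\label{eq:four-quadrics}
\varphi(w_i)=\lambda\,\frac{x'-e'_i}{x-e_i},\qquad w_i\in\A^d,\quad i=1,\ldots,4.
\end{equation}
Its transcendence degree over $\LL(x)$ is $2+4(d-1)=N$. We claim that $\MM$ is purely transcendental over $\LL(x)$.

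The right hand side of~\eqref{eq:four-quadrics} equals
$$
\Big(h\cdot\frac{f-e'_i}{x-e_i}\Big)\cdot\frac{\lambda}{h}\cdot\frac{x'-e_i'}{f-e_i'}.
$$
By Theorem~\ref{theorem:forms}(ii), an $\LL(x)$-linear change of the coordinates of $w_i$ removes the first factor. The equations become
$$
\varphi(w_i)=\mu+\alpha_i\nu,\qquad\text{where}\quad \mu=\frac{\lambda}{h},\quad \nu=\mu(x'-f),\quad \alpha_i=\frac{1}{f-e'_i}\in\LL(x).
$$
Note that $\LL(x,x',\lambda)=\LL(x,\mu,\nu)$. Put $z_i=w_i-w_1$ for $i=2,3,4$. The first equation expresses $\mu$ through $\nu$ and $w_1$. The other three give
\begin{equation}\label{eq:linear}
B(w_1,z_i)=(\alpha_i-\alpha_1)\nu-\varphi(z_i),\qquad i=2,3,4,
\end{equation}
where $B(w,z)=\varphi(w+z)-\varphi(w)-\varphi(z)$.

The vectors $w_1,\ldots,w_4$ are linearly independent over $\MM$. Indeed, the product of the quadrics is geometrically irreducible, and since $d\ge4$ it has a geometric point that consists of four pairwise orthogonal non-isotropic vectors. So $z_2,z_3,z_4$ are linearly independent, and the linear system~\eqref{eq:linear} can be solved for three of the coordinates of~$w_1$. Therefore $\MM$ is generated over $\LL(x)$ by $\nu$, the coordinates of the $z_i$, and the remaining $d-3$ coordinates of $w_1$. These are $N$ elements, and the claim follows.

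The substitution $w_i\mapsto w_i/\varphi(w_i)$, $\lambda\mapsto\lambda^{-1}$ interchanges the roles of $(x,e_i)$ and $(x',e_i')$ in~\eqref{eq:four-quadrics}. Hence $\MM$ is also purely transcendental of degree $N$ over $\LL(x')$. Finally, one has
$$
\frac{\prod(x'-e'_i)}{\prod(x-e_i)}=\lambda^{-4}\prod\varphi(w_i)\in D_\MM(\varphi).
$$
So the affine quadrics $\varphi(w)=\prod(x-e_i)$ and $\varphi(w)=\prod(x'-e'_i)$ are isomorphic over~$\MM$. Their function fields are those of $Q\times\PP^N$ and $Q'\times\PP^N$.
\end{proof}

We apply this to a function $f$ that has the shape of Jacobi's cubic transformation of elliptic integrals. Put
$$
\delta(t,t')=(t^2-t'^2)^2-4tt'(1-tt')^2.
$$

\begin{proposition}\label{proposition:move}
Let $t,t'\in\LL^*$ be such that none of $t^4$, $t'^4$, $tt'$ equals~$1$. Suppose that $\varphi$ is isotropic over $\LL\big(\sqrt{\delta(t,t')}\big)$. Then $Q_t\times\PP^N$ and $Q_{t'}\times\PP^N$ are birational over~$\LL$.
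\end{proposition}

\begin{proof}
Write $\delta=\delta(t,t')$. By Theorem~\ref{theorem:forms}(ii),(iii), the form $\varphi$ contains $\langle1,-\delta\rangle$. Completing the square, we see that every monic quadratic polynomial with discriminant in $\delta\,\LL^{*2}$ belongs to $D_{\LL(x)}(\varphi)$. Put
$$
\gamma=\frac{t'-t^3}{t(1-tt')},\qquad s=\frac{t^2-t'^2}{t(1-tt')},\qquad h=1+\gamma x^2,\qquad f=\frac{x(x^2+\gamma)}{1+\gamma x^2}.
$$
One has $t-s=t'\gamma$ and $t'/t-st=\gamma$. These two relations give
\begin{align*}
h\cdot(f\mp t')&=(x\mp t)\Big(x^2\pm sx+\frac{t'}{t}\Big),\\
h\cdot\Big(f\mp\frac1{t'}\Big)&=\Big(x\mp\frac1t\Big)\Big(x^2\pm\frac{st}{t'}x+\frac{t}{t'}\Big).
\end{align*}
The discriminants of the quadratic factors are
$$
\frac{\delta}{t^2(1-tt')^2}\quad\text{and}\quad\frac{\delta}{t'^2(1-tt')^2}.
$$
Thus $f$ and $h$ satisfy the condition of Lemma~\ref{lemma:double-fibration} for the quadruples $\pm t,\pm t^{-1}$ and $\pm t',\pm t'^{-1}$. Since $\delta(t,t')$ is symmetric, we get $f'$ and $h'$ by interchanging $t$ and~$t'$.
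\end{proof}

The next observation will let us secure the assumptions of Proposition~\ref{proposition:move} by means of Proposition~\ref{proposition:Pfister}.

\begin{lemma}\label{lemma:delta}
Let $v$ be a valuation of a field $\EE$ that is trivial on $\Bbbk$, and let $t,t'\in\EE^*$. Suppose that
$$
0<v(t)<3v(t'),\qquad 0<v(t')<3v(t),
$$
and that $v(tt')$ is not divisible by $2$. Then none of $t^4$, $t'^4$, $tt'$ equals $1$, and $\delta(t,t')$ is not a square in~$\EE$.
\end{lemma}

\begin{proof}
The first assertion is clear. Furthermore,
$$
v\big((t^2-t'^2)^2\big)\ge4\min\{v(t),v(t')\}>v(tt')=v\big(4tt'(1-tt')^2\big).
$$
Hence $v(\delta(t,t'))=v(tt')$.
\end{proof}

\section{Integral closures}\label{section:closures}

This section is devoted to the proof of Theorem~\ref{theorem:key}.

Let $\LL\supset\KK_0$ be a field in which $a$ is not a square. Once a Pfister form $\varphi$ of dimension $d\ge 4$ over $\LL$ is chosen, we write $\sigma\approx\sigma'$ for $\sigma,\sigma'\in\LL$ if $F(\sigma)\times\PP^{4d-2}$ and $F(\sigma')\times\PP^{4d-2}$ are birational over~$\LL$. This is an equivalence relation.

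Let $v$ be an admissible valuation of $\LL$. Define the \emph{size} of $y\in\LL$ as
$$
\|y\|=\max\{v(a),-v(y)\}.
$$
Since $v(a)$ is not divisible by $2$, one has
\begin{equation}\label{eq:no-cancellation}
v(z^2-ay^2)=\min\{2v(z),\,v(a)+2v(y)\}
\end{equation}
for all $y,z\in\LL$. It follows that $\|[y,z]\|=\max\{v(a),-2v(z),-v(a)-2v(y)\}$, which lies between $\max\{\|y\|,\|z\|\}$ and twice this value. By induction,
\begin{equation}\label{eq:size-bracket}
\max_i\|y_i\|\le\big\|[y_1,\ldots,y_l]\big\|\le2^{l-1}\max_i\|y_i\|.
\end{equation}
Write $t(y)=a\theta(y)$, so that $\theta(y)=\big(a/(1-ay^2)\big)^2$ is a square. By~\eqref{eq:no-cancellation} we have $v(\theta(y))=\max\{2v(a),-4v(y)\}$, and therefore
\begin{equation}\label{eq:size-theta}
2\|y\|\le v(\theta(y))\le4\|y\|.
\end{equation}

By an \emph{expression} we mean an element of the ring $\KK_0[T_1,\ldots,T_4,(T_1^2-a)^{-1}]$. An expression can be evaluated at every point of $\LL^4$, as long as $a$ is not a square in~$\LL$. Two expressions $\sigma$ and $\sigma'$ are called \emph{comparable} if there is a positive integer $C$ such that
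$$
\|\sigma(P)\|\le C\|\sigma'(P)\|\quad\text{and}\quad\|\sigma'(P)\|\le C\|\sigma(P)\|
$$
for every field $\LL$ with an admissible valuation and every $P\in\LL^4$.

\begin{lemma}\label{lemma:finite-list}
Fix finitely many pairs of comparable expressions. Then there exist a finitely generated extension $\KK\supset\KK_0$ and an anisotropic Pfister form $\varphi$ over $\KK$ of dimension at least $4$, with $\KK(\varphi)$ purely transcendental over $\Bbbk$, such that the following is true. If $\varphi$ is anisotropic over a field $\LL\supset\KK$, then $a$ is not a square in $\LL$, and $\sigma(P)\approx\sigma'(P)$ for each of the fixed pairs $(\sigma,\sigma')$ and every $P\in\LL^4$.
\end{lemma}

\begin{proof}
Consider one of the pairs $(\sigma,\sigma')$, with its constant $C$, and put $k=2C$. Let $U\subset\A^4_{\KK_0}$ be the open subset where $T_1^2-a$, $1-a\sigma^2$, and $1-a\sigma'^2$ are invertible. Then $\theta=\theta(\sigma)$ and $\theta'=\theta(\sigma')$ are squares of invertible functions on~$U$. Denote by $\theta_0,\ldots,\theta_p$ the sequence
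$$
\theta,\ \theta^2,\ \ldots,\ \theta^k,\ \theta^k\theta',\ \ldots,\ \theta^k\theta'^k,\ \theta^{k-1}\theta'^k,\ \ldots,\ \theta'^k,\ \theta'^{k-1},\ \ldots,\ \theta'.
$$

Evaluate these functions at a point of $U$ over a field with an admissible valuation~$v$. By~\eqref{eq:size-theta} one has $v(\theta)\le kv(\theta')$ and $v(\theta')\le kv(\theta)$, and also $v(\theta_j)\ge2v(a)$ for all~$j$. Hence $v(\theta_i)\le2v(\theta_j)$ whenever $|i-j|\le1$. For such $i$ and $j$ we get
$$
0<v(a\theta_i)<3v(\theta_j),\qquad 0<v(\theta_j)<3v(a\theta_i),
$$
and $v(a\theta_i\theta_j)$ is not divisible by~$2$. So Lemma~\ref{lemma:delta} applies to $t=a\theta_i$ and $t'=\theta_j$. It shows that the two schemes
$$
\big\{(t^4-1)(t'^4-1)(tt'-1)=0\big\}\subset U,\qquad \big\{z^2=\delta(t,t')\big\}\subset U\times\A^1
$$
have no points over fields with an admissible valuation.

Let $Z$ be the disjoint union of $\Spec\KK_0(\sqrt a)$ and of these schemes, taken for all the fixed pairs $(\sigma,\sigma')$ and all $i,j$ with $|i-j|\le1$. Let $\KK$ and $\varphi$ be provided by Proposition~\ref{proposition:Pfister}.

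Suppose that $\varphi$ is anisotropic over $\LL\supset\KK$. Then $Z(\LL)=\varnothing$. In particular, $a$ is not a square in $\LL$, and so $U(\LL)=\LL^4$. Take $P\in\LL^4$, and put $t=a\theta_i(P)$ and $t'=\theta_j(P)$, where $|i-j|\le1$. None of $t^4$, $t'^4$, $tt'$ equals $1$. Moreover, $Z$ has a point over $\LL\big(\sqrt{\delta(t,t')}\big)$, so that $\varphi$ is isotropic over this field. Thus Proposition~\ref{proposition:move} applies to the values at $P$ of any two consecutive terms of the sequence
$$
t(\sigma)=a\theta_0,\ \theta_1,\ a\theta_1,\ \theta_2,\ \ldots,\ \theta_p,\ a\theta_p=t(\sigma').
$$
This gives $\sigma(P)\approx\sigma'(P)$.
\end{proof}

To pass from finitely many equivalences to all of them, we use a variant of a construction of Pr\"ufer domains that goes back to Dress~\cite{Dress}.

\begin{lemma}\label{lemma:Dress}
Let $a$ be a non-square in a field $\LL$. Let $A\subset\LL$ be a subring that contains $a$, and contains $1/(y^2-a)$ and $y/(y^2-a)$ for all $y\in\LL$. Then $A$ is integrally closed in $\LL$. Moreover, one has $[y_1,\ldots,y_l]\in A$ if and only if all $y_i$ lie in~$A$.
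\end{lemma}

\begin{proof}
Let $\mathfrak{p}\subset A$ be a prime ideal, let $y\in\LL^*$, and put $\eta=1/(y^2-a)$. The ring $A$ contains $\eta$, $y\eta$, and $y^2\eta=1+a\eta$. At least one of $\eta$ and $1+a\eta$ is not in~$\mathfrak{p}$. Hence $y=y\eta/\eta$ or $y^{-1}=y\eta/(y^2\eta)$ lies in $A_{\mathfrak p}$. So $A_{\mathfrak p}$ is a valuation ring of~$\LL$, and $A=\bigcap_{\mathfrak p}A_{\mathfrak p}$ is integrally closed in $\LL$.

Suppose that $[y,z]=z^2-ay^2$ lies in $A$. If $y\neq0$, then
$$
y^2=[y,z]\cdot\frac{1}{(z/y)^2-a}\in A.
$$
Thus in any case $y^2$ and $z^2$ lie in $A$, and so do $y$ and $z$. The last assertion follows by induction on $l$, the converse implication being obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:key}]
Denote the variables $T_1,\ldots,T_4$ by $y,z,\tau,\rho$, and consider the following eight equivalences:
\begin{align}
[\tau,\xi,\rho]&\approx[\tau,\rho], && \xi\in\Big\{\tau,\ a,\ \frac1{y^2-a},\ \frac y{y^2-a}\Big\},\label{eq:list-1}\\
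[\tau,y,z,\xi,\rho]&\approx[\tau,y,z,\rho], && \xi\in\{y-z,\ yz\},\label{eq:list-2}\\
[\tau,\rho,\tau]&\approx[\rho,\tau,\rho], && [\tau,\tau]\approx\tau.\label{eq:list-3}
\end{align}
In each of them the two sides are comparable expressions. Indeed, for an admissible valuation one has
$$
-v\Big(\frac1{y^2-a}\Big)=\min\{2v(y),v(a)\},\qquad -v\Big(\frac y{y^2-a}\Big)=\min\{v(y),v(a)-v(y)\},
$$
and both values are at most $v(a)$. So $\|\xi\|\le\|\tau\|$ in~\eqref{eq:list-1}. In~\eqref{eq:list-2} one has $\|\xi\|\le2\max\{\|y\|,\|z\|\}$. Comparability now follows from~\eqref{eq:size-bracket}.

Let $\KK$ and $\varphi$ be given by Lemma~\ref{lemma:finite-list} for these eight pairs, and let $\LL\supset\KK$ be a field over which $\varphi$ is anisotropic. Then assertion~(i) holds, and \eqref{eq:list-1}--\eqref{eq:list-3} are true for all $y,z,\tau,\rho\in\LL$.

For $\tau\in\LL$ put
$$
A(\tau)=\big\{y\in\LL\ \big|\ [\tau,y,\rho]\approx[\tau,\rho]\ \text{ for all }\rho\in\LL\big\}.
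$$
By~\eqref{eq:bracket}, any tail of a bracket can be regarded as a single entry. Therefore, an element of $A(\tau)$ may be inserted or deleted right after $\tau$ in longer brackets as well. If $y,z\in A(\tau)$, and $\xi$ is $y-z$ or $yz$, then with the help of~\eqref{eq:list-2} we obtain
$$
[\tau,\xi,\rho]\approx[\tau,z,\xi,\rho]\approx[\tau,y,z,\xi,\rho]\approx[\tau,y,z,\rho]\approx[\tau,z,\rho]\approx[\tau,\rho].
$$
So $A(\tau)$ is closed under subtraction and multiplication. By~\eqref{eq:list-1} it contains $\tau$, $a$, and all the elements $1/(y^2-a)$ and $y/(y^2-a)$. In particular, it contains $-1/a$, and hence $\pm1$. We conclude that $A(\tau)$ is a ring to which Lemma~\ref{lemma:Dress} applies.

In the notation of assertion~(ii), put $\tau=[y_1,\ldots,y_l]$ and $\tau'=[y'_1,\ldots,y'_{l'}]$. By Lemma~\ref{lemma:Dress} the ring $A(\tau)$ contains all $y_i$. Being integrally closed, it contains all $y'_j$, and thus $\tau'\in A(\tau)$. In the same way $\tau\in A(\tau')$. Together with~\eqref{eq:list-3}, this gives
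$$
\tau\approx[\tau,\tau]\approx[\tau,\tau',\tau]\approx[\tau',\tau,\tau']\approx[\tau',\tau']\approx\tau',
$$
which is assertion~(ii).
\end{proof}

\section{Unramified forms}\label{section:unramified}

In this section we introduce the function fields of our examples, and show that they are not stably isomorphic to fields of small transcendence degree.

Choose an algebraically closed subfield $\Bbbk\subset\CC$ with $\trdeg(\CC/\Bbbk)=1$, and a number $\varepsilon\in\CC\setminus\Bbbk$. Fix once and for all a field $\KK$ and a form $\varphi=\pf{b_1,\ldots,b_n}$ as in Theorem~\ref{theorem:key}. For a field $\EE\supset\Bbbk$, denote by
$$
\EE\puis=\bigcup_{j\ge1}\EE((\varepsilon^{1/j}))
$$
the field of Puiseux series. Since $\Bbbk\puis$ is algebraically closed, we can fix an embedding $\CC\subset\Bbbk\puis$ over $\Bbbk(\varepsilon)$. It induces an embedding of the field of fractions $\EE_\CC$ of $\EE\otimes_\Bbbk\CC$ into $\EE\puis$. By Theorem~\ref{theorem:forms}(i), an anisotropic form over $\EE$ stays anisotropic over $\EE\puis$. In particular, $\varphi$ is anisotropic over $\KK_\CC$.

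Let $r$ be a positive integer, and put
$$
\LL=\KK_\CC(u_1,\ldots,u_r).
$$
The form $\varphi$ is anisotropic over $\LL$. Let $z_1,\ldots,z_l$ be the list of all the elements
$$
a^{\pm1},\ b_1^{\pm1},\ \ldots,\ b_n^{\pm1},\ u_1^{\pm1},\ \ldots,\ u_r^{\pm1}.
$$
For every positive integer $m$ set
\begin{equation}\label{eq:sigma}
\sigma_m=\big[(\varepsilon z_1)^m,\ldots,(\varepsilon z_l)^m\big]\in\LL.
\end{equation}
Put $t=t(\sigma_1)$, and let $\MM$ be the function field of the $\LL$-variety $F(\sigma_1)=Q_t$. In other words, $\MM$ is the function field of the form $\varphi\perp\langle-g_t(x)\rangle$ over $\LL(x)$. Consider the Pfister form
$$
\beta=\varphi\otimes\pf{x^2-t^2,u_1,\ldots,u_r}
$$
over $\MM$. Since $g_t(x)\in D_\MM(\varphi)$, we also have
\begin{equation}\label{eq:beta}
\beta\cong\varphi\otimes\pf{x^2-t^{-2},u_1,\ldots,u_r}.
\end{equation}

The number $\varepsilon$ is needed only for the next lemma. As in~\cite{Schreieder}, we prove non-vanishing by a degeneration.

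\begin{lemma}\label{lemma:anisotropic}
The form $\beta$ is anisotropic over $\MM$.
\end{lemma}

\begin{proof}
Put $t_0=t(0)=a^3$, and consider the forms
$$
\psi=\varphi\otimes\pf{x^2-t_0^2},\qquad \eta=\varphi\perp\langle-g_{t_0}(x)\rangle
$$
over $\KK(x)$. Since $\varphi$ is anisotropic over $\KK$, every element of $D_{\KK(x)}(\varphi)$ has even order at each $\KK$-point of the affine line. So none of the polynomials $x^2-t_0^2$, $x^2-t_0^{-2}$, and $g_{t_0}(x)$ belongs to $D_{\KK(x)}(\varphi)$. In particular, $\psi$ and $\eta$ are anisotropic.

Let $\EE_0=\KK(x)(\eta)$. If $\psi$ were isotropic over $\EE_0$, then $\eta$ would be a subform of $\psi$ by Theorem~\ref{theorem:forms}(iv). After cancelling $\varphi$ we would find that $g_{t_0}(x)$ is a value of $(x^2-t_0^2)\varphi$, that is, $x^2-t_0^{-2}\in D_{\KK(x)}(\varphi)$. Hence $\psi$ is anisotropic over~$\EE_0$. It follows that $\psi\otimes\pf{u_1,\ldots,u_r}$ is anisotropic over $\EE=\EE_0(u_1,\ldots,u_r)$, and thus over $\Omega=\EE\puis$.

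The field $\Omega$ contains $\LL(x)$. We have $\sigma_1\in\varepsilon\EE[\varepsilon]$, so $t$ is a power series in $\varepsilon$ with constant term $t_0$. Therefore, the ratios $(x^2-t^2)/(x^2-t_0^2)$ and $g_t(x)/g_{t_0}(x)$ are squares in~$\Omega$. We see that over $\Omega$ the form $\varphi\otimes\pf{x^2-t^2,u_1,\ldots,u_r}$ is anisotropic, while $\varphi\perp\langle-g_t(x)\rangle$ is isotropic. The function field of the latter form is then a purely transcendental extension of $\Omega$. It contains $\MM$, and $\beta$ is anisotropic over it.
\end{proof}

Recall that a class in the Witt group of a finitely generated extension of $\CC$ is \emph{unramified} if its second residue vanishes for every discrete valuation that is trivial on~$\CC$. The residue of a form certainly vanishes if, over the completion, the form is hyperbolic or has a diagonalization by units. Unramified invariants attached to Pfister forms were first applied to rationality problems by Colliot-Th\'el\`ene and Ojanguren~\cite{CTO}.

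\begin{lemma}\label{lemma:unramified}
The form $\beta$ is unramified.
\end{lemma}

\begin{proof}
Let $v$ be a discrete valuation of $\MM$ that is trivial on $\CC$, and let $\hat\MM$ be the completion. Note that $v(\varepsilon)=0$. If $\varphi$ is isotropic over $\hat\MM$, then $\beta$ is hyperbolic over this field. So we may assume that $\varphi$ is anisotropic over $\hat\MM$. Then $a$ is not a square in $\hat\MM$ by Theorem~\ref{theorem:key}(i). By Hensel's lemma this implies that~\eqref{eq:no-cancellation} holds for~$v$.

Suppose first that not all $z_i$ are units. Choose $i$ such that $v(z_i)=-h$ is minimal. The list of the $z_i$ is closed under inversion and contains $a$, so $h>0$ and $h\ge|v(a)|$. The bracket $[\varepsilon z_i,\ldots,\varepsilon z_l]$ has valuation at most $-h$. This is clear if $i=l$, and otherwise its valuation is at most $v(a)-2h$ by~\eqref{eq:no-cancellation}. Applying~\eqref{eq:no-cancellation} to the entries that precede $\varepsilon z_i$, one at a time, we get $v(\sigma_1)\le-h$. Hence $v(a\sigma_1^2)<0$, and
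$$
v(t)=v(a)-4v(\sigma_1)>0.
$$
If $v(x)<v(t)$, then $x^2-t^2$ is a square in $\hat\MM$. Otherwise $v(x)>0$, and
$$
x^2-t^{-2}=-t^{-2}(1-t^2x^2)
$$
is a square in $\hat\MM$. In view of~\eqref{eq:beta}, in both cases $\beta$ is hyperbolic over $\hat\MM$.

Now suppose that all $z_i$ are units. Then $v(\sigma_1)\ge0$, and $t$ is a unit by~\eqref{eq:no-cancellation}. Since $t$ is not a square in $\hat\MM$, its residue is not a root of~$1$. So $t^2-t^{-2}$ is a unit. If $v(x)\ge0$, it follows that one of the elements $x^2-t^2$ and $x^2-t^{-2}$ is a unit. If $v(x)<0$, both have even valuation. As all $b_i$ and $u_j$ are units, we conclude with the help of~\eqref{eq:beta} that $\beta$ has a diagonalization by units.
\end{proof}

\begin{corollary}\label{corollary:stable-dimension}
Let $Y$ be a complex variety such that $\CC(Y)$ and $\MM$ become isomorphic over $\CC$ after adjoining finitely many variables to each of them. Then $\dim Y\ge r+n+1$.
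\end{corollary}

\begin{proof}
The unramified Witt group does not change when a variable $y$ is adjoined to a field $\EE$. Indeed, unramified classes stay unramified under field extensions. Conversely, an unramified class over $\EE(y)$ comes from $\EE$ by Milnor's exact sequence~\cite[Chapter~IX]{Lam}, and Gauss extensions of the valuations of $\EE$ show that it is unramified there.

Hence, by Lemma~\ref{lemma:unramified}, there is an anisotropic form $\beta'$ over $\CC(Y)$ that is Witt equivalent to $\beta$ over the common purely transcendental extension of $\CC(Y)$ and~$\MM$. Both forms are anisotropic over this extension by Lemma~\ref{lemma:anisotropic} and Theorem~\ref{theorem:forms}(i). So $\dim\beta'=\dim\beta=2^{r+n+1}$. By the Tsen--Lang theorem, an anisotropic form over $\CC(Y)$ has dimension at most $2^{\dim Y}$.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

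We keep the notation of~\S\ref{section:unramified}, and put $d=\dim\varphi$ and $N=4d-2$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $X$ be a smooth projective complex variety whose function field is that of the $\LL$-variety $F(\sigma_1)\times\PP^N$. Then $\dim X=r+c$, where
$$
c=\trdeg(\KK/\Bbbk)+d+N
$$
does not depend on $r$.

The field $\LL(\varphi)$ is purely transcendental over $\CC$, because $\KK(\varphi)$ is purely transcendental over~$\Bbbk$. The form $\varphi$ is hyperbolic over $\LL(\varphi)$, so $F(\sigma_1)$ becomes rational over this field. Therefore, $X$ is unirational.

The field $\CC(X)$ is a purely transcendental extension of $\MM$. By Corollary~\ref{corollary:stable-dimension}, every variety stably birational to $X$ has dimension greater than~$r$. In particular, $X$ is not birational to $\PP^c\times Y$, that is, $\rtor(X)<c$. This gives assertion~(ii).

For a positive integer $m$, put $\LL_m=\KK_\CC(u_1^m,\ldots,u_r^m)$. The extension $\LL\supset\LL_m$ is Galois with group $\mu_m^r$, where $\mu_m\subset\CC^*$ is the group of $m$-th roots of $1$. By~\eqref{eq:sigma} one has $\sigma_m\in\LL_m$. Let $\MM_m$ be the function field of the geometrically integral $\LL_m$-variety $F(\sigma_m)\times\PP^N$, so that $\MM_1=\CC(X)$.

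Suppose that $m$ divides $m'$. Then $\LL_{m'}\subset\LL_m$, and the subrings
$$
\Z\big[(\varepsilon z_1)^{m'},\ldots,(\varepsilon z_l)^{m'}\big]\subset\Z\big[(\varepsilon z_1)^m,\ldots,(\varepsilon z_l)^m\big]
$$
of $\LL_m$ have the same integral closure. Applying Theorem~\ref{theorem:key}(ii) over the field $\LL_m$, we obtain an $\LL_m$-isomorphism
$$
\MM_m\cong\MM_{m'}\otimes_{\LL_{m'}}\LL_m.
$$
Choose such isomorphisms for $m=j!$ and $m'=(j+1)!$, for all $j\ge1$. They give a descending chain of fields
$$
\CC(X)=\MM_{1!}\supset\MM_{2!}\supset\MM_{3!}\supset\ldots\supset\CC
$$
with $\CC(X)=\MM_{j!}\otimes_{\LL_{j!}}\LL$ for every $j$. Hence $\CC(X)$ is a Galois extension of $\MM_{j!}$, and restriction to $\LL$ identifies its Galois group $G_j$ with $\Gal(\LL/\LL_{j!})=\mu_{j!}^r$. The groups $G_j$ form an increasing chain of subgroups of $\Bir(X)$. Restriction to $\LL$ maps their union isomorphically onto
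$$
\bigcup_{j\ge1}\mu_{j!}^r\cong(\Q/\Z)^r.
$$
This gives assertion~(i).
\end{proof}

Corollary~\ref{corollary:ranks} follows by taking $r=n-c$, where $n$ is the required dimension.

\end{document}
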